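\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[A short proof of multiplicativity]{A Short Proof of the Multiplicativity of the Serre Spectral Sequence in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\ap}{\operatorname{ap}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Const}{\operatorname{Const}}
\newcommand{\pto}{\to_*}
\newcommand{\cp}{\smile}
\newcommand{\hits}{\rightsquigarrow}
\newcommand{\tr}[2]{\lVert #1\rVert_{#2}}

\begin{document}

\begin{abstract}
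We give a short proof of Kryazhev's theorem that the cohomological Serre spectral sequence in homotopy type theory is multiplicative. We take the signed cup product as the product on the starting page, and derive the Leibniz formula for all differentials from the distributive law, by descent along highly connected maps. The proof uses no smash products, relative homotopy groups or coherent pairings of towers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Serre spectral sequence computes the cohomology of the total space of a fibration from the cohomology of its base and fibers. In homotopy type theory (HoTT) a fibration is a type family $F:X\to U$, and the spectral sequence reads
$$H^p(X,\lambda x.H^q(F_x,R))\Longrightarrow H^{p+q}\Big(\sum_{x:X}F_x,R\Big).$$
Most computations with it depend on its multiplicativity: the pages are rings and the differentials are derivations. The textbook proof of this fact uses cochains and a skeletal filtration of the base, and an arbitrary type has neither.

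The additive spectral sequence was constructed in HoTT by Shulman \cite{Shu} and van Doorn \cite{vD}, using Postnikov towers. Multiplicativity was recently proved by Kryazhev \cite{Kry}, who applies it in \cite{Kry2}. His proof, the only one in HoTT that we know of, adapts Dugger's treatment of pairings of towers \cite{Dug}. It builds a product on relative homotopy groups in three ways, proves a boundary formula for it by a calculation with spheres, and fills the cubes that make a pairing of Whitehead towers coherent. It then compares the resulting product with the cup product by induction on four indices, corrects the signs, and passes to a colimit of spectral sequences.

We prove the same result, Theorem \ref{th:main}, without any of these steps. We \emph{define} the product on the starting page to be the signed cup product. Later pages are subquotients of this one, so, as in Massey's approach to products in exact couples \cite{Mas}, what remains is to check a formula for the differentials.

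Here is the idea of that check. Put $A_n:\equiv(F_x\to K_nR)$. A class that survives to a given page is represented, at each $x:X$, by a point $u$ of a truncation of $A_n$. Its differential is the obstruction $\kappa u$ to lifting $u$ one stage further. Given two such points $u$ and $v$, we need a point whose obstruction is the right-hand side $c$ of the Leibniz formula. Such a point amounts to a nullhomotopy of the image of $c$ in a truncation of $A_{n+m+1}$. If we choose lifts $a:A_n$ and $b:A_m$ of $u$ and $v$, then $a\cp b$ supplies a nullhomotopy, and the distributive law shows that any two choices supply equal ones. The types of lifts are connected enough that the choices can then be eliminated. Since this is a construction in type theory, it applies to all $x:X$ at once.

Besides the basic theory of truncations and fiber sequences, we import only the standard properties of Eilenberg--Mac Lane spaces and their cup product, recalled in Section \ref{se:prelim}. No result of \cite{Kry} is used. The elimination of choices by weak constancy goes back to Kraus, Escard\'o, Coquand and Altenkirch \cite{KECA}, and to Capriotti, Kraus and Vezzosi \cite{CKV} for higher truncations. Identifying a product by looping it is a technique of W\"arn \cite{Warn}; see also Christensen and Scoccola \cite{CS}. Our contribution is the descent argument in two variables and its use for the Leibniz formula.

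The paper is organized as follows.

Section \ref{se:prelim} collects the facts we need about pointed types, constant maps and cup products.

Section \ref{se:pairings} contains the general statements about functions of two variables.

In Section \ref{se:SSS} we construct the spectral sequence and prove the theorem.

Section \ref{se:appls} records an extension to local coefficients.

Two routine verifications are postponed to Section \ref{se:lemmas}.

\subsection*{AI usage statement}

This text and its proofs were produced by an AI model. They have not been checked in a proof assistant.

\section{Preliminaries}\label{se:prelim}

We work in the type theory of \cite{UF}, without excluded middle or choice. The universe is $U$, path concatenation is $\cdot$, and all basepoints are called $0$. To prove an equation means to construct a path, and existence statements are untruncated unless we say ``merely''. In particular, every lemma may be applied in families.

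\subsection{Pointed types}

We quote two standard results.

\begin{lem}[\cite{UF}, Lemma 8.6.1]\label{le:sections}
Let $j\geq0$ and $m\geq-1$. Let $V$ be pointed and $(j-1)$-connected, let $Y:V\to U$ be a family of $(j+m)$-types, and let $y_0:Y(0)$. Then the type of \emph{pointed sections} $\sum_{h:\prod_vY(v)}(h(0)=y_0)$ is $m$-truncated.
\end{lem}

\begin{lem}[\cite{Warn}, Corollaries 11 and 12]\label{le:deloop}
Let $k\geq1$, and let $S$ and $Y$ be pointed, with $S$ $(k-1)$-connected and $Y$ $k$-truncated. Then $\pi_k:(S\pto Y)\to\operatorname{Hom}(\pi_kS,\pi_kY)$ is an equivalence. In particular, $f:S\pto Y$ is determined by the function $\Omega^kf$. The last assertion is trivially true for $k=0$ as well.
\end{lem}

The next lemma is a case of Cavallo's trick (see \cite{BLM}). A proof is given in Section \ref{se:lemmas}.

\begin{lem}\label{le:cavallo}
Two pointed maps into a loop space are equal if their underlying functions are equal.
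\end{lem}

Hence, for a map $f$ into a loop space with $f(0)=0$, the maps $\Omega^kf$ do not depend on the pointing, and any homotopy between two such maps can be looped. We use this without further mention.

In a double loop space we also write concatenation as $+$. It satisfies the laws of an abelian group up to paths. By the Eckmann--Hilton argument, $\Omega(f\pm g)=\Omega f\pm\Omega g$ for pointed maps into such a space. We call $f$ \emph{additive} if $f(a+b)=f(a)+f(b)$ for all $a,b$. No coherence is required of any of these paths.

For a map $f$ with pointing $e:f(0)=0$ and a path $\gamma:0=y$, put $f_*\gamma:\equiv e^{-1}\cdot\ap_f(\gamma)$. This is a path $0=f(y)$. For $\gamma,\gamma':0=y$ we have
\begin{equation}\label{eq:diff}
f_*\gamma'\cdot(f_*\gamma)^{-1}=\Omega f(\gamma'\cdot\gamma^{-1}).
\end{equation}

\subsection{Constant maps}

\begin{de}
A map $f:S\to Y$ is \emph{constant} if we have an element of
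$$\Const(f):\equiv\sum_{y:Y}\prod_{a:S}(y=f(a)).$$
It is \emph{weakly constant} if $f(a)=f(a')$ for all $a,a':S$.
\end{de}

\begin{lem}\label{le:const}
Let $i,j\geq0$ and $f:S\to Y$, where $S$ is $(i-1)$-connected and $Y$ is $(i+j)$-truncated.
\begin{enumerate}
\item[(a)] If $T$ is $(j-1)$-connected and there is a map $T\to\Const(f)$, then $f$ is constant.
\item[(b)] If $j=0$ and $f$ is weakly constant, then $f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that $\Const(f)$ is $(j-1)$-truncated. This is a proposition and $S$ is merely inhabited, so we may assume given $a_0:S$. Contracting the pair consisting of $y$ and the path $y=f(a_0)$ identifies $\Const(f)$ with the type of sections of $\lambda a.(f(a_0)=f(a))$ whose value at $a_0$ is $\refl$. This is a family of $(i+j-1)$-types, so the claim follows from Lemma \ref{le:sections}.

The map in (a) therefore factors through the contractible type $\tr{T}{j-1}$, which proves (a). For (b), take $T:\equiv S$.
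\end{proof}

Part (a) is a form of the connectivity theorem for joins \cite{Rij}, and part (b) is a special case of the main result of \cite{CKV}.

\subsection{Eilenberg--Mac Lane spaces}

We use the following facts from \cite{LM}. For an abelian group $G$, the pointed type $K_nG$ is $(n-1)$-connected and $n$-truncated, and $K_0G\equiv G$. There are pointed equivalences $\sigma:K_nG\to\Omega K_{n+1}G$, natural in $G$, which turn addition into concatenation. We put $K_nG:\equiv\mathbf 1$ for $n<0$. The iterates $\sigma^k:K_nG\to\Omega^kK_{n+k}G$ satisfy $\sigma^{p+t}=\Omega^t(\sigma^p)\circ\sigma^t$.

A biadditive map $G\times G'\to G''$ induces cup products $\cp:K_nG\times K_mG'\to K_{n+m}G''$, equal to the given map when $n=m=0$. They are additive in each variable and natural in the coefficients. They are associative and unital when the coefficient pairings are. We have $a\cp b=(-1)^{nm}\,b\cp a$, where the right side uses the transposed pairing. Finally, for $a:K_nG$ and $b:K_mG'$,
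\begin{equation}\label{eq:loopcup}
\Omega(-\cp b)(\sigma a)=\sigma(a\cp b),\qquad
\Omega(a\cp-)(\sigma b)=(-1)^n\sigma(a\cp b).
\end{equation}
The first formula is \cite[Lemma 29]{LM}. The second follows from it by commuting the factors twice, since $n(m+1)+nm\equiv n$ modulo $2$.

For a family of abelian groups $G$ over $X$, one sets $H^n(X,G):\equiv\tr{\prod_{x:X}K_nG_x}{0}$. Sums and cup products of cohomology classes are computed pointwise.

\section{Pairings}\label{se:pairings}

\subsection{On loop spaces}

\begin{de}
Let $S,V$ be pointed types and $Y$ a loop space. A \emph{pairing} is a function $\mu:S\times V\to Y$ that vanishes whenever one of its arguments is $0$. For $\ell:\Omega^iS$ and $\ell':\Omega^jV$, put
$$\mu_{i,j}(\ell,\ell'):\equiv\Omega^j\big(\lambda v.\,\Omega^i(\mu(-,v))(\ell)\big)(\ell')\ :\ \Omega^j\Omega^iY.$$
\end{de}

For example, let $a:K_nG$ and $b:K_mG'$. Applying the first formula of \eqref{eq:loopcup} $p$ times and then the second $t$ times gives
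\begin{equation}\label{eq:itercup}
{\cp}_{p,t}(\sigma^pa,\sigma^tb)=(-1)^{nt}\sigma^{p+t}(a\cp b).
\end{equation}

\begin{lem}[cf.\ \cite{Warn}, Section 4.3]\label{le:pairing}
Let $S$ be $(i-1)$-connected, $V$ be $(j-1)$-connected and $Y$ be $(i+j)$-truncated, where $i,j\geq0$. Two pairings $\mu,\nu:S\times V\to Y$ with $\mu_{i,j}=\nu_{i,j}$ are equal as functions.
\end{lem}

\begin{proof}
By Lemma \ref{le:cavallo}, $\mu$ and $\nu$ give pointed maps $S\pto(V\pto Y)$. The target is $i$-truncated by Lemma \ref{le:sections}, so by Lemma \ref{le:deloop} it suffices to compare their $i$-th loopings at each $\ell:\Omega^iS$. The equivalence $\Omega^i(V\pto Y)\simeq(V\pto\Omega^iY)$ commutes with evaluation. It therefore takes the two values to $\lambda v.\,\Omega^i(\mu(-,v))(\ell)$ and $\lambda v.\,\Omega^i(\nu(-,v))(\ell)$. These maps have the same $j$-th looping, and $\Omega^iY$ is $j$-truncated, so they are equal by Lemma \ref{le:deloop}.
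\end{proof}

\subsection{Descent}\label{se:descent}

Lemma \ref{le:const}(b) remains true for less truncated targets, provided that the map depends on a highly connected parameter and is constant at one value of it.

\begin{lem}\label{le:parameter}
Let $j,k\geq0$. Let $T$ be $(k-1)$-connected, $V$ pointed and $(j-1)$-connected, $D$ a pointed $(k+j+1)$-type, and $d:V\to D$. Suppose that
$$g:T\to\prod_{v:V}(d(v)=0)$$
is weakly constant and that $\lambda a.\,g(a)(0)$ is constant. Then $g$ is constant.
\end{lem}

\begin{proof}
Let $Y$ be the type of sections of $\lambda v.(d(v)=d(0))$ whose value at $0$ is $\refl$. It is $k$-truncated by Lemma \ref{le:sections}. Sending $h$ to $\lambda v.\,h(v)\cdot h(0)^{-1}$ defines a map $\prod_v(d(v)=0)\to Y$. Its composite with $g$ is weakly constant, hence constant by Lemma \ref{le:const}(b). Call its value $y$, and let $y_0$ be the value of $\lambda a.\,g(a)(0)$. Then $g(a)(v)=y(v)\cdot y_0$ for all $a$ and $v$.
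\end{proof}

For the rest of this section, fix $p,t,r\geq0$ and the following data:
\begin{itemize}
\item a pointed $(p-1)$-connected type $P$, and a family $T$ of $(p+r-1)$-connected types over it, with a point $0:T(0)$;
\item a pointed $(t-1)$-connected type $P'$, and a family $T'$ of $(t+r-1)$-connected types over it, with a point $0:T'(0)$.
\end{itemize}
The total spaces $\sum_uT(u)$ and $\sum_vT'(v)$ are then pointed, and are $(p-1)$-connected and $(t-1)$-connected respectively.

\begin{prp}\label{pr:descent}
Let $D$ be a pointed $(p+t+r+1)$-type, let $d:P\times P'\to D$, and let
$$g_{u,v}:T(u)\times T'(v)\to(d(u,v)=0)\qquad(u:P,\ v:P')$$
be maps that are weakly constant in each of their two variables. Suppose that $g_{u,0}(-,0)$ and $g_{0,v}(0,-)$ are constant for all $u$ and $v$. Then every $g_{u,v}$ is constant.
\end{prp}

\begin{proof}
Fix $u$, and apply Lemma \ref{le:parameter} to $T(u)$ and $V:\equiv\sum_vT'(v)$, with $k=p+r$ and $j=t$. It shows that each $g_{u,v}(-,b)$ is constant. By symmetry, so is each $g_{u,v}(a,-)$.

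Now fix $u$ and $v$, and let $f(a)$ be the value of $g_{u,v}(a,-)$. For any $b:T'(v)$, the map $f$ is homotopic to $g_{u,v}(-,b)$. This gives a map $T'(v)\to\Const(f)$. By Lemma \ref{le:const}(a), with $i=p+r$ and $j=t$, the map $f$ is constant. Hence so is $g_{u,v}$.
\end{proof}

For a function $e$ from $P\times P'$ to a double loop space, define its \emph{cross effect} by
$$\Delta e(u,v):\equiv e(u,v)-e(u,0)-e(0,v)+e(0,0).$$
The operation $\Delta$ commutes with postcomposition by additive maps, and $\Delta e=e$ when $e$ is a pairing.

\begin{lem}\label{le:cross}
Let $Y$ be a $(p+t)$-truncated double loop space and $e:P\times P'\to Y$. Suppose given maps $T(u)\times T'(v)\to(e(u,v)=0)$ for all $u,v$. Then $\Delta e=0$.
\end{lem}

\begin{proof}
We apply Lemma \ref{le:const}(a) twice. First fix $u$, and regard $e(u,-)$ as a function on the $(t-1)$-connected type $\sum_vT'(v)$. Each point of the $(p-1)$-connected type $T(u)$ makes it constant, so it is constant. Thus a point of $T'(v)$ alone gives $e(u,v)=e(u,0)$ for all $u$.

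Now fix $v$. Each point of the $(t-1)$-connected type $T'(v)$ makes the function $e(-,v)-e(-,0)$ on $P$ constant, so it is constant. Comparing its values at $u$ and at $0$ gives $\Delta e(u,v)=0$.
\end{proof}

\section{Multiplication on the Serre spectral sequence}\label{se:SSS}

Let $R$ be a ring. Until Section \ref{se:pages} there is no base: we work with a single type $F$.

\subsection{Setup}

Put
$$A_n:\equiv(F\to K_nR),\qquad Q_n^k:\equiv\tr{A_n}{k},\qquad H^n:\equiv Q_n^0\equiv H^n(F,R).$$
These types are taken to be $\mathbf 1$ when an index is negative. The operations $+$, $\sigma$ and $\cp$ are defined on the types $A_n$ pointwise, so \eqref{eq:loopcup} and \eqref{eq:itercup} hold there too. Since $\Omega\tr{Y}{k+1}\simeq\tr{\Omega Y}{k}$, we get equivalences $\sigma:Q_n^k\to\Omega Q_{n+1}^{k+1}$ with $\sigma|a|_k=\Omega(|-|_{k+1})(\sigma a)$. They make $Q_n^k$ a double loop space and $|-|_k$ additive.

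Write $\rho:Q_n^k\to Q_n^{k-1}$ for the map with $\rho|a|_k\equiv|a|_{k-1}$. By Lemma \ref{le:deloop}, for $k\geq0$ there is a unique pointed map
\begin{equation}\label{eq:iota}
\iota:K_kH^{n-k}\pto Q_n^k\qquad\text{with}\qquad\Omega^k\iota(\sigma^kh)=\sigma^kh\quad\text{for all }h:H^{n-k}.
\end{equation}
For $k=0$ it is the identity.

A \emph{lift} of $u:Q_n^{k-1}$ is a point of $T(u):\equiv\sum_{a:A_n}(|a|_{k-1}=u)$. This type is $(k-1)$-connected. We use the same letter for a lift and for its first component.

The next lemma describes the fiber sequences of the Postnikov tower. It does not involve products, and is proved in Section \ref{se:lemmas} by unfolding the definition of a fiber.

\begin{lem}\label{le:postnikov}
Let $n,k\geq0$. The maps $\iota$ and $\rho$ commute with $\sigma$, and
$$K_{k+1}H^{n-k}\xrightarrow{\iota}Q_{n+1}^{k+1}\xrightarrow{\rho}Q_{n+1}^k$$
is a fiber sequence. Let $\kappa:Q_n^{k-1}\simeq\Omega Q_{n+1}^k\to K_{k+1}H^{n-k}$ be its connecting map.
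\begin{enumerate}
\item[(a)] The maps $\iota$, $\rho$ and $\kappa$ are additive.
\item[(b)] A lift $a$ of $u:Q_n^{k-1}$ determines a path $\hat a:0=\kappa u$. If $a'$ is another lift of $u$, and $\delta:K_kH^{n-k}$ is defined by $\sigma\delta=\hat a'\cdot\hat a^{-1}$, then $|a'-a|_k=\iota\delta$.
\item[(c)] For $c:K_{k+1}H^{n-k}$, a path $\gamma:\iota c=0$ determines $\omega(\gamma):Q_n^{k-1}$ with $\kappa\,\omega(\gamma)=c$. For $\theta:0=c$ and $z:Q_n^k$, we have $\omega\big((\iota_*\theta)^{-1}\cdot\sigma z\big)=\rho z$.
\end{enumerate}
\end{lem}

\subsection{Leading terms}

\begin{de}
We say that $\alpha:K_pH^{n-p}$ is a \emph{leading term} of $a:A_n$ if we are given a path $|a|_p=\iota\alpha$. For $\alpha:K_pH^q$ and $\beta:K_tH^s$, put
$$\alpha\star\beta:\equiv(-1)^{qt}\,\alpha\cp\beta\ :\ K_{p+t}H^{q+s},$$
where the coefficients are paired by the cup product $H^q\times H^s\to H^{q+s}$ of $F$.
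\end{de}

\begin{prp}\label{pr:leading}
Let $n,m,p,t\geq0$. If $\alpha:K_pH^{n-p}$ and $\beta:K_tH^{m-t}$ are leading terms of $a:A_n$ and $b:A_m$, then
$$|a\cp b|_{p+t}=\iota(\alpha\star\beta).$$
\end{prp}

\begin{proof}
Put $q:\equiv n-p$ and $s:\equiv m-t$. Let $L$ be the pointed type $\sum_a\sum_\alpha(|a|_p=\iota\alpha)$, and let $L'$ be the corresponding type for $b$ and $\beta$. The projection $L\to K_pH^q$ has $p$-connected fibers, so $L$ is $(p-1)$-connected. Likewise, $L'$ is $(t-1)$-connected. The two sides of the formula are pairings $\mu,\nu:L\times L'\to Q_{n+m}^{p+t}$.

If $q<0$, then $L$ is contractible, since $A_n$ is $n$-truncated, and both pairings vanish. The same holds if $s<0$. Otherwise we use Lemma \ref{le:pairing}.

Let $\ell:\Omega^pL$, and write its image in $\Omega^pA_n$ as $\sigma^pa_0$ with $a_0:A_q$. Looping the equation $|a|_p=\iota\alpha$ and using \eqref{eq:iota}, we see that its image in $\Omega^pK_pH^q$ is $\sigma^p|a_0|_0$. Similarly, $\ell':\Omega^tL'$ has images $\sigma^tb_0$ and $\sigma^t|b_0|_0$ with $b_0:A_s$. Now \eqref{eq:itercup} and \eqref{eq:iota} give
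$$\mu_{p,t}(\ell,\ell')=(-1)^{qt}\sigma^{p+t}|a_0\cp b_0|_0=\nu_{p,t}(\ell,\ell').$$
For $\mu$, the sign comes from \eqref{eq:itercup}, as $a_0$ has degree $q$. For $\nu$, formula \eqref{eq:itercup} gives no sign, as $|a_0|_0$ lies in $K_0H^q$, and the sign comes from the definition of $\star$.
\end{proof}

\subsection{The Leibniz formula}

Fix $p,q,t,s\geq0$ and $r\geq1$, and put $n:\equiv p+q$, $m:\equiv t+s$ and $N:\equiv p+t+r$. Consider the pointed types
$$P:\equiv\sum_{u:Q_n^{p+r-1}}\ \sum_{\bar u:K_pH^q}(\rho^{r-1}u=\iota\bar u),\qquad
P':\equiv\sum_{v:Q_m^{t+r-1}}\ \sum_{\bar v:K_tH^s}(\rho^{r-1}v=\iota\bar v).$$
We denote their points simply by $u$ and $v$. The projection $P\to K_pH^q$ has $p$-connected fibers, because $\rho^{r-1}$ does. So $P$ is $(p-1)$-connected, and likewise $P'$ is $(t-1)$-connected. Together with the families of lifts, pointed by the zero lifts, they form data as in Section \ref{se:descent}. Note that every lift of $u$ has leading term $\bar u$, and every lift of $v$ has leading term $\bar v$.

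\begin{prp}\label{pr:leibniz}
There is a function $w:P\times P'\to Q_{n+m}^{N-1}$ such that
$$\rho^{r-1}w(u,v)=\iota(\bar u\star\bar v),\qquad
\kappa\,w(u,v)=\kappa u\star\bar v+(-1)^n\,\bar u\star\kappa v.$$
\end{prp}

\begin{proof}
1) \emph{The sign.} For given $u$ and $v$, consider the pointed map
$$\phi:K_{p+r+1}H^{q-r}\times K_{t+r+1}H^{s-r}\pto K_{N+1}H^{q+s-r},\qquad
\phi(y,z):\equiv y\star\bar v+(-1)^n\,\bar u\star z.$$
By \eqref{eq:loopcup},
\begin{equation}\label{eq:phi}
\Omega\phi(\sigma\delta,\refl)=\sigma(\delta\star\bar v),\qquad
\Omega\phi(\refl,\sigma\epsilon)=\sigma(\bar u\star\epsilon).
\end{equation}
Indeed, both sides of the first equation are $(-1)^{(q-r)t}\sigma(\delta\cp\bar v)$. The two sides of the second are $\sigma(\bar u\cp\epsilon)$ multiplied by $(-1)^{n+q(t+r+1)+p}$ and by $(-1)^{q(t+r)}$. These signs agree because $n=p+q$.

Put $c(u,v):\equiv\phi(\kappa u,\kappa v)$. This is the required value of $\kappa\,w(u,v)$.

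\smallskip
2) \emph{Lifts give a nullhomotopy of $\iota c$.} Lifts $a$ of $u$ and $b$ of $v$ give a path $\theta(a,b):\equiv\phi_*(\hat a,\hat b)$ from $0$ to $c(u,v)$. Define
$$g_{u,v}(a,b):\equiv(\iota_*\theta(a,b))^{-1}\cdot\sigma|a\cp b|_N\ :\ \iota c(u,v)=0.$$
This is a path in the $(N+1)$-type $Q_{n+m+1}^{N+1}$. We check the hypotheses of Proposition \ref{pr:descent}.

Let $a'$ be another lift of $u$, and write $\hat a'\cdot\hat a^{-1}=\sigma\delta$. By Lemma \ref{le:postnikov}(b), $\delta:K_{p+r}H^{q-r}$ is a leading term of $a'-a$. Therefore
\begin{align*}
\iota_*\theta(a',b)\cdot(\iota_*\theta(a,b))^{-1}
&=\Omega\iota\big(\Omega\phi(\sigma\delta,\refl)\big)&&\text{by \eqref{eq:diff}}\\
&=\sigma\iota(\delta\star\bar v)&&\text{by \eqref{eq:phi}}\\
&=\sigma|(a'-a)\cp b|_N&&\text{by Proposition \ref{pr:leading}}\\
&=\sigma|a'\cp b|_N\cdot(\sigma|a\cp b|_N)^{-1}&&\text{by distributivity.}
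\end{align*}
Rearranging gives $g_{u,v}(a',b)=g_{u,v}(a,b)$. If $b'$ is another lift of $v$ and $\hat b'\cdot\hat b^{-1}=\sigma\epsilon$, the same steps give
$$\iota_*\theta(a,b')\cdot(\iota_*\theta(a,b))^{-1}=\sigma\iota(\bar u\star\epsilon)=\sigma|a\cp(b'-b)|_N,$$
and hence $g_{u,v}(a,b')=g_{u,v}(a,b)$. So $g_{u,v}$ is weakly constant in each variable.

Now let $v$ and $b$ be the basepoints. Then $\bar v\equiv0$, so there is a homotopy $h(y,z):\phi(y,z)=\psi(z)$, where $\psi(z):\equiv(-1)^n\bar u\star z$. By naturality of homotopies,
$$\ap_\phi(\hat a,\hat b)=h(0,0)\cdot\ap_\psi(\hat b)\cdot h(\kappa u,\kappa v)^{-1},$$
and the right side does not involve $a$. Also $a\cp0=0$. Thus both factors of $g_{u,0}(a,0)$ are constant in $a$. In the same way, $g_{0,v}(0,-)$ is constant.

By Proposition \ref{pr:descent}, $g_{u,v}$ is constant. Call its value $\gamma(u,v):\iota c(u,v)=0$.

\smallskip
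3) \emph{The function $w$.} Put $w_0(u,v):\equiv\omega(\gamma(u,v))$. By Lemma \ref{le:postnikov}(c), we have $\kappa w_0=c$, and $w_0(u,v)=|a\cp b|_{N-1}$ for any lifts $a$ and $b$. By Proposition \ref{pr:leading}, any such lifts therefore make
$$e(u,v):\equiv\rho^{r-1}w_0(u,v)-\iota(\bar u\star\bar v)\ :\ Q_{n+m}^{p+t}$$
vanish. Lemma \ref{le:cross} gives $\Delta e=0$.

Set $w:\equiv\Delta w_0$. The functions $\iota(\bar u\star\bar v)$ and $c(u,v)$ are pairings, so $\Delta$ fixes them. Since $\rho$ and $\kappa$ are additive, we get $\rho^{r-1}w(u,v)=\iota(\bar u\star\bar v)$ and $\kappa w=c$.
\end{proof}

\subsection{The pages and their products}\label{se:pages}

Now let $F:X\to U$ be a family, and apply the above to each $F_x$. For all integers $n,k,p,q$, define abelian groups
$$D^{n,k}:\equiv\Big\lVert\prod_{x:X}Q_n^k(F_x)\Big\rVert_0,\qquad
E^{p,q}:\equiv H^p(X,\lambda x.H^q(F_x,R)).$$
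The maps $\iota,\rho,\kappa$ and the product $\star$ act on these pointwise. Dependent products preserve fiber sequences, so Lemma \ref{le:postnikov} and the long exact sequence of homotopy groups give exact sequences
\begin{equation}\label{eq:couple}
E^{k,n-k}\xrightarrow{\iota}D^{n,k}\xrightarrow{\rho}D^{n,k-1}\xrightarrow{\kappa}E^{k+1,n-k}\xrightarrow{\iota}D^{n+1,k+1}.
\end{equation}
They remain exact when $n<0$ or $k<0$. In that case the first three groups vanish, and the fourth vanishes unless $k=-1$, when the last map is the identity. Up to indexing and signs, this is the exact couple of \cite{Shu,vD}. We recall how it yields a spectral sequence. Following \cite{Kry}, we call the starting page $E_1$.

\begin{de}
Let $r\geq1$, $\xi:E^{p,q}$ and $\xi':E^{p+r+1,q-r}$. Write $\xi\hits_r\xi'$ if there merely exists $\zeta:D^{p+q,p+r-1}$ with $\rho^{r-1}\zeta=\iota\xi$ and $\kappa\zeta=\xi'$. Put
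$$Z_r:\equiv\iota^{-1}(\im\rho^{r-1}),\qquad B_r:\equiv\kappa(\ker\rho^{r-1}),\qquad E_r:\equiv Z_r/B_r.$$
\end{de}

The $Z_r$ decrease from $Z_1=E$, the $B_r$ increase from $B_1=0$, and $B_r\subset\im\kappa=\ker\iota\subset Z_{r'}$ for all $r,r'$. The relation $\hits_r$ is closed under sums and differences. By definition its domain is $Z_r$, and $B_r=\{\xi'\mid0\hits_r\xi'\}$. From $\ker\kappa=\im\rho$ and $\im\iota=\ker\rho$ we get
\begin{equation}\label{eq:ZB}
Z_{r+1}=\{\xi\mid\xi\hits_r0\},\qquad B_{r+1}=\{\xi'\mid\exists\xi.\ \xi\hits_r\xi'\}.
\end{equation}
Hence the rule $d_r[\xi]:\equiv[\xi']$, for $\xi\hits_r\xi'$, defines a homomorphism $d_r:E_r^{p,q}\to E_r^{p+r+1,q-r}$ with kernel $Z_{r+1}/B_r$ and image $B_{r+1}/B_r$. So $d_rd_r=0$, and the homology of $d_r$ is $E_{r+1}$.

\begin{cor}\label{cor:products}
The product $\star$ induces a product on each $E_r$, and for $\xi:E_r^{p,q}$ and $\eta:E_r^{t,s}$,
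$$d_r(\xi\star\eta)=d_r\xi\star\eta+(-1)^{p+q}\,\xi\star d_r\eta.$$
\end{cor}

\begin{proof}
Let $\xi:E^{p,q}$ and $\eta:E^{t,s}$ with $p,q,t,s\geq0$. We claim that
\begin{equation}\label{eq:massey}
\xi\hits_r\xi'\ \text{ and }\ \eta\hits_r\eta'\quad\text{imply}\quad
\xi\star\eta\ \hits_r\ \xi'\star\eta+(-1)^{p+q}\,\xi\star\eta'.
\end{equation}
The conclusion is a proposition. So we may choose a witness $\zeta$ of $\xi\hits_r\xi'$, sections representing $\zeta$ and $\xi$, and a homotopy witnessing $\rho^{r-1}\zeta=\iota\xi$. Together they form a section $u$ of $\lambda x.P(F_x)$ such that $\bar u$ represents $\xi$ and $\kappa u$ represents $\xi'$. Choose $v$ similarly for $\eta$. By Proposition \ref{pr:leibniz}, the section $\lambda x.\,w(u(x),v(x))$ witnesses the conclusion.

Classes outside the first quadrant are zero, so \eqref{eq:massey} gives $Z_r\star Z_r\subset Z_r$.

Next we show $B_r\star Z_r\subset B_r$ by induction, starting from $B_1=0$. Let $\xi'\in B_{r+1}$ and $\eta\in Z_{r+1}$, where we may assume that $\eta$ lies in the first quadrant. By \eqref{eq:ZB}, we have $\eta\hits_r0$ and $\xi\hits_r\xi'$ for some $\xi$. If the bidegree of $\xi$ is in the first quadrant, then $\xi\star\eta\hits_r\xi'\star\eta$ by \eqref{eq:massey}, so $\xi'\star\eta\in B_{r+1}$. Otherwise $\xi=0$, so $\xi'\in B_r$ and the inductive hypothesis applies. The inclusion $Z_r\star B_r\subset B_r$ is proved in the same way.

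Thus $\star$ passes to $Z_r/B_r$, where \eqref{eq:massey} becomes the stated formula.
\end{proof}

\subsection{Convergence}

Let $M^n:\equiv H^n(\sum_xF_x,R)$. Currying identifies it with $\tr{\prod_xA_n(F_x)}{0}$ and preserves cup products. Truncation gives homomorphisms $M^n\to D^{n,k}$, which are isomorphisms for $k\geq n$ because $A_n$ is $n$-truncated. Put $\Phi^pM^n:\equiv\ker(M^n\to D^{n,p-1})$. This is a finite filtration
$$M^n=\Phi^0M^n\supset\Phi^1M^n\supset\dots\supset\Phi^{n+1}M^n=0.$$

\begin{prp}\label{pr:convergence}
For $r>p+q$, the group $E_r^{p,q}$ does not depend on $r$; call it $E_\infty^{p,q}$. We have $\Phi^p\cp\Phi^t\subset\Phi^{p+t}$, and there are isomorphisms
$$E_\infty^{p,q}\simeq\Phi^pM^{p+q}/\Phi^{p+1}M^{p+q}$$
which take $\star$ to the product induced by $\cp$.
\end{prp}

\begin{proof}
Let $n:\equiv p+q$ and $r>n$. Then $D^{n,p+r-1}=M^n$, so $Z_r^{p,q}$ is the preimage under $\iota$ of the image of $M^n\to D^{n,p}$. Also $D^{n-1,p-r-1}=0$, so $B_r^{p,q}=\im\kappa=\ker\iota$. Since $\im\iota=\ker\rho$, the map $\iota$ identifies $E_r^{p,q}$ with the image of $\Phi^pM^n$ in $D^{n,p}$. That image is $\Phi^pM^n/\Phi^{p+1}M^n$.

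Explicitly, $h:M^n$ lies in $\Phi^p$ and corresponds to $[\xi]$ exactly when its image in $D^{n,p}$ is $\iota\xi$. Suppose this holds, and that $h':M^m$ has image $\iota\eta$ in $D^{m,t}$. Proposition \ref{pr:leading}, applied pointwise to representatives, shows that $h\cp h'$ has image $\iota(\xi\star\eta)$ in $D^{n+m,p+t}$. This proves both claims about products.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Kryazhev \cite{Kry}]\label{th:main}
For a type $X$, a family $F:X\to U$ and a ring $R$, there is a multiplicative spectral sequence $E_\bullet^{\bullet,\bullet}$ with the following properties.
\begin{enumerate}
\item It is natural in $X$ and $F$.
\item $E_1^{p,q}\simeq H^p(X,\lambda x.H^q(F_x,R))$.
\item Under this isomorphism, the product $E_1^{p,q}\times E_1^{t,s}\to E_1^{p+t,q+s}$ is $(-1)^{qt}$ times the cup product.
\item It converges multiplicatively to the ring $H^\bullet(\sum_{x:X}F_x,R)$.
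\item The product $\star:E_r^{p,q}\times E_r^{t,s}\to E_r^{p+t,q+s}$ is distributive, associative and unital, and induces the product on $E_{r+1}$. It satisfies
\begin{enumerate}
\item $d_r(\xi\star\eta)=d_r\xi\star\eta+(-1)^{p+q}\,\xi\star d_r\eta$;
\item $\xi\star\eta=(-1)^{(p+q)(t+s)}\,\eta\star\xi$, when $R$ is commutative.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{re}
Commutativity of $R$ is implicit in the statement in \cite{Kry}. It is necessary for (5b), since $E_r^{0,0}=R$ when $X$ and the fibers are points.
\end{re}

\begin{proof}
Take the spectral sequence of Section \ref{se:pages}. Properties (2) and (3) hold by definition, (4) is Proposition \ref{pr:convergence}, and (5a) is Corollary \ref{cor:products}.

All products are induced from the one on $E_1$, so the other laws in (5) need only be checked there. Distributivity and the unit laws come from the cup product. The unit lies in every $Z_r$, because $D^{0,k}=D^{0,0}$ for $k\geq0$. For three classes of bidegrees $(p,q)$, $(t,s)$ and $(t',s')$, both bracketings give $(-1)^{qt+qt'+st'}$ times the triple cup product. If $R$ is commutative, then interchanging two factors of the cup product on $E_1$ contributes $(-1)^{pt}$ from the Eilenberg--Mac Lane spaces and $(-1)^{qs}$ from their coefficients. Hence
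$$\xi\star\eta=(-1)^{qt+pt+qs+sp}\,\eta\star\xi=(-1)^{(p+q)(t+s)}\,\eta\star\xi.$$

For (1), let $f:X'\to X$ and $g:\prod_{x:X'}(F'_x\to F_{f(x)})$. Precomposition with $g_x$ gives maps $A_n(F_{f(x)})\to A_n(F'_x)$ that commute with $\sigma$ and $\cp$. Their truncations commute with $\sigma$ and $\rho$. By Lemma \ref{le:deloop} and \eqref{eq:iota}, the induced map on the fibers of $\rho$ is $K_k$ of the homomorphism $g_x^*$ on $H^{n-k}$. So we have maps of fiber sequences, which commute with $\iota$ and $\kappa$. Restricting sections along $f$ gives a map of the sequences \eqref{eq:couple}. It preserves the relations $\hits_r$, the filtration $\Phi$ and the isomorphisms of Proposition \ref{pr:convergence}. On $E_1$ and on $M$ it is the usual map in cohomology, which is functorial and preserves products. The same then holds on the subquotients $E_r$.
\end{proof}

\section{Applications}\label{se:appls}

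Theorem \ref{th:main} has the indexing and the signs of \cite{Kry}, so it can be used as it stands in the computations of \cite[Section 5]{Kry}.

The proof also covers local coefficients. For a family $G$ of abelian groups over $\sum_xF_x$, replace $A_n(F_x)$ by $\prod_{y:F_x}K_nG_{x,y}$. We obtain a spectral sequence
$$E_1^{p,q}(G)=H^p(X,\lambda x.H^q(F_x,G_{x,-}))\Longrightarrow H^{p+q}\Big(\sum_{x:X}F_x,G\Big).$$
Propositions \ref{pr:leading} and \ref{pr:leibniz} use only the additivity of $\cp$ in each variable and the formulas \eqref{eq:loopcup}. Both hold pointwise for any family of biadditive maps $G\times G'\to G''$. Such a family therefore induces pairings $E_r(G)\times E_r(G')\to E_r(G'')$ that satisfy (3), (4) and (5a).

\section{Appendix: technicalities}\label{se:lemmas}

\begin{proof}[Proof of Lemma \ref{le:cavallo}]
To a function $f:S\to\Omega Y$ assign the map $\lambda a.\,f(a)\cdot f(0)^{-1}$, pointed by cancellation. It suffices to show that this pointed map equals $(f,e)$ for every $e:f(0)=\refl$. Applying $e$ to the second factor gives a homotopy $f(a)\cdot f(0)^{-1}=f(a)$. Its compatibility with the pointings is a statement about the loop $f(0)$ and the path $e$ alone, and it holds by path induction on $e$.
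\end{proof}

\begin{proof}[Proof of Lemma \ref{le:postnikov}]
The equation $\Omega\rho\circ\sigma=\sigma\circ\rho$ holds on points of the form $|a|_k$, and hence everywhere by truncation induction. For $\Omega\iota\circ\sigma=\sigma\circ\iota$, note that by \eqref{eq:iota} the $k$-th loopings of both sides send $\sigma^kh$ to $\sigma^{k+1}h$, and apply Lemma \ref{le:deloop}.

The map $\rho$ is pointed by $\refl$. Write its fiber as
$$W:\equiv\sum_{y:Q_{n+1}^{k+1}}(0=\rho y),$$
with basepoint $(0,\refl)$. This type is $k$-connected and $(k+1)$-truncated, and the projection to $Q_{n+1}^{k+1}$ is an isomorphism on $\pi_{k+1}$. By Lemma \ref{le:deloop}, there is a pointed equivalence $K_{k+1}H^{n-k}\simeq W$ whose composite with the projection is $\iota$. By univalence we identify the two pointed types along it. Then $\iota$ is the first projection, pointed by $\refl$, and the connecting map is $\kappa u\equiv(0,\sigma u)$.

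(a) Under $\sigma$, the maps $\iota$ and $\rho$ are loopings, so they are additive. Moreover, $\sigma$ identifies the fiber sequence for $(n,k)$ with the looping of the one for $(n+1,k+1)$; the induced map on fibers is $\sigma$ by Lemma \ref{le:deloop}. The connecting map of a looped fiber sequence is the looped connecting map, up to path inversion \cite[Lemma 8.4.4]{UF}. So $\kappa$ is a looping up to sign, and it is additive too.

(b) A path $(0,\refl)=(0,\sigma u)$ in $W$ consists of a loop $\ell$ in $Q_{n+1}^{k+1}$ and a path $\ap_\rho(\ell)=\sigma u$, and $\ap_\iota$ sends it to $\ell$. For a lift $a$ of $u$, we have $\ap_\rho(\sigma|a|_k)=\sigma|a|_{k-1}=\sigma u$. Let $\hat a$ be the resulting path, so that $\ap_\iota(\hat a)=\sigma|a|_k$. Then
$$\sigma\iota\delta=\Omega\iota(\hat a'\cdot\hat a^{-1})=\sigma|a'|_k\cdot(\sigma|a|_k)^{-1}=\sigma|a'-a|_k,$$
and $\sigma$ is an equivalence.

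(c) Let $c\equiv(y,e)$ and $\gamma:y=0$. Put $\omega(\gamma):\equiv\sigma^{-1}(e\cdot\ap_\rho\gamma)$. Transport along $\gamma$ gives $(y,e)=(0,e\cdot\ap_\rho\gamma)$, that is, $c=\kappa\,\omega(\gamma)$. For the last claim, path induction on $\theta$ lets us assume that $c\equiv(0,\refl)$ and $\theta\equiv\refl$. The claim then reads $\sigma^{-1}\ap_\rho(\sigma z)=\rho z$, which holds because $\rho$ commutes with $\sigma$.
\end{proof}

\end{document}
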